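# Smith ideals and algebra maps: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** White and Yau proved that, in a stable monoidal model category, cokernel and kernel form a Quillen equivalence between Smith ideals over an operad and maps of algebras, provided that cofibrant Smith ideals are cofibrant as arrows. We give a short proof from the definitions, using neither monoidal adjunctions nor triangulated categories. We then show that the cofibrancy hypothesis is unnecessary, for every operad, in chain complexes, stable module categories, and symmetric and orthogonal spectra.

## 1. The theorem

Let $\mathcal M$ be a bicomplete closed symmetric monoidal category with a stable model structure. *Stable* means that $\mathcal M$ is pointed and that suspension is an equivalence of $\operatorname{Ho}\mathcal M$ [Ho1, 7.1.1]. Factorizations are functorial, as they can be taken to be in any cofibrantly generated model category.

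Let $\mathcal O$ be a colored operad in $\mathcal M$. We suppress colors. Thus $\mathcal O(n)\otimes A^{\otimes n}\to A$ stands for the family of maps $\mathcal O(c_1,\dots,c_n;d)\otimes A_{c_1}\otimes\dots\otimes A_{c_n}\to A_d$, and constructions and conditions in $\mathcal M$ apply to each color separately.

A *Smith $\mathcal O$-ideal* is an algebra over the operad $(0\to\mathcal O)$ in the arrow category $\operatorname{Arr}\mathcal M$, with the pushout product. An iterated pushout product is the map from the colimit of a punctured cube to the last vertex of the cube. So a Smith ideal is an arrow $X^0\to X^1$ with action maps

$$
\mathcal O(n)\otimes X^{i_1}\otimes\dots\otimes X^{i_n}\longrightarrow X^{i_1\cdots i_n}
$$

that are natural in $(i_1,\dots,i_n)\in\{0<1\}^n$ and satisfy the associativity, unit and equivariance equations of an $\mathcal O$-algebra. The superscript on the right is the product of the indices. We usually write the arrow as $j\colon I\to A$. Then $A$ is an $\mathcal O$-algebra, and an operation with at least one input in $I$ takes values in $I$.

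Let $\mathsf{Smith}$ be the category of Smith ideals, and let $\mathsf{Map}$ be the arrow category of $\mathcal O$-algebras.

The category $\operatorname{Arr}\mathcal M$ has two model structures with componentwise weak equivalences [Ho1, 5.1.3].

* In the *projective* structure, fibrations are componentwise. The cofibrant objects are the cofibrations between cofibrant objects.
* In the *injective* structure, cofibrations are componentwise. A map $(B\to C)\to(B'\to C')$ is a (trivial) fibration exactly when $C\to C'$ and the corner map $B\to B'\times_{C'}C$ are.

As in [WY], we assume throughout that $\mathsf{Smith}$ and $\mathsf{Map}$ have model or semi-model structures, with weak equivalences and fibrations created in the projective and the injective structure respectively.

An adjunction $F\dashv G$ is a *Quillen adjunction* if $G$ preserves fibrations and trivial fibrations. It is a *Quillen equivalence* if, in addition, for $x$ cofibrant and $y$ fibrant, a map $Fx\to y$ is a weak equivalence exactly when its transpose $x\to Gy$ is.

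**Theorem 1 (White–Yau).** *Suppose that every cofibrant Smith $\mathcal O$-ideal is projectively cofibrant as an arrow. Then cokernel and kernel form a Quillen equivalence*

$$
\operatorname{coker}:\mathsf{Smith}\rightleftarrows\mathsf{Map}:\ker .
$$

This is the main theorem of [WY], stated there as Theorem 4.4.1. That statement also assumes cofibrant generation and the pushout product axiom, which we do not need.

### Previous proofs

Following ideas of Jeff Smith, Hovey proved the theorem for arrows and for monoids [Ho2, §4]. White and Yau extended his method to operads. Their proof has four steps.

1. Make the cokernel a strong symmetric monoidal functor from the pushout product to the componentwise tensor product [Ho2, 1.4], [WY, 2.4.3]. Both papers leave the coherence diagrams to the reader.
2. Make the kernel lax monoidal, show that the unit and counit are monoidal, and lift all of this to algebras [WY, 2.4.3 and 3.4.2]. This is an instance of Kelly's doctrinal adjunction [Ke].
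3. Prove the equivalence for arrows, by quoting the identification of fiber and cofiber sequences in the triangulated category $\operatorname{Ho}\mathcal M$ [Ho1, Chapter 7].
4. Pass to algebras, by showing that the kernel reflects weak equivalences between fibrant objects and comparing two derived units [WY, 4.3.3 and 4.4.1].

The shortest route I know in the literature keeps steps 1–3 and replaces step 4 with an observation of Barnes, Greenlees and Kędziorek [BGK, Lemma 3.6]. There are also $\infty$-categorical versions, such as [Ma, 3.1.7], but these need a rectification theorem before they apply to strict algebras.

### What is new

* **Steps 1 and 2 are eliminated.** Cokernels are epimorphisms and kernels are monomorphisms, so every required equation is inherited from an algebra that is already given. There are no coherence maps to construct or check (Lemma 1).
* **Step 3 is proved from the definition of stability**, by one computation with a chain $X\rightarrowtail A\rightarrowtail D$ (Lemma 3). The idea of using that the threefold cofiber is the suspension is taken from Groth, Ponto and Shulman's work on derivators [GPS, Theorem 7.1]. We need none of that theory.
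* **The cofibrancy hypothesis can often be dropped.** Theorem 2 gives a necessary and sufficient condition for the equivalence. Theorem 3 verifies it for all operads in the usual examples by a mapping cylinder construction, with no analysis of cell attachments. To my knowledge both theorems are new.

For step 4 we argue as in [BGK]. The whole proof of Theorem 1 is in Section 3, and it does not depend on Section 4.

## 2. Background

We use three textbook facts, none of which involves stability or operads.

**(F1)** A left Quillen functor preserves weak equivalences between cofibrant objects (Ken Brown's lemma). It is a Quillen equivalence exactly when its total left derived functor is an equivalence [Ho1, 1.1.12 and 1.3.13].

**(F2)** Consider two spans of cofibrant objects whose left legs are cofibrations. An objectwise weak equivalence between them induces a weak equivalence of pushouts [Ho1, 5.2.6].

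**(F3)** The homotopy category of a pointed model category has an adjunction $\Sigma\dashv\Omega$, constructed from cylinders, path objects, and finite limits and colimits [Ho1, §6.1]. For cofibrant $x$ we have $\Sigma x=Cx/x$, where $Cx$ is the cone on $x$.

Any functorial cofibration $x\to d$ with $d$ weakly contractible can replace the cone in (F3). Indeed, (F2) gives natural weak equivalences $d/x\leftarrow d\sqcup_xCx\to Cx/x$.

For any map $f\colon X\to A$, monic or not, we write $\operatorname{coker}f=(A\to A/X)$.

## 3. Proof of Theorem 1

**Lemma 1.** *The adjunction $\operatorname{coker}\dashv\ker$ on $\operatorname{Arr}\mathcal M$ lifts to an adjunction $\mathsf{Smith}\rightleftarrows\mathsf{Map}$.*

*Proof.* For arrows $j\colon I\to A$ and $p\colon B\to C$, a map $\operatorname{coker}j\to p$ and a map $j\to\ker p$ each amount to a map $u\colon A\to B$ with $puj=0$. This is the adjunction on arrows.

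Suppose that $j$ is a Smith ideal. The composite $\mathcal O(n)\otimes A^{\otimes n}\to A\to A/I$ vanishes when any one input is restricted to $I$, because the action then factors through $j$. Since $\otimes$ preserves cokernels and epimorphisms in each variable, the action descends to $A/I$, one variable at a time. Tensor products of copies of $A\to A/I$ with identity maps are epimorphisms. So $A/I$ inherits the algebra axioms from $A$, and a map from $A/I$ to an algebra is an algebra map exactly when its composite with $A\to A/I$ is.

Suppose that $p$ is an algebra map, with kernel $K\to B$. An operation of $B$ with at least one input restricted to $K$ is killed by $p$, so it factors through $K$. Since $K\to B$ is a monomorphism, equations between maps into $K$ can be checked in $B$. So $K\to B$ inherits the Smith ideal axioms from $B$, and a map of arrows $j\to\ker p$ is a map of Smith ideals exactly when its component $A\to B$ is an algebra map.

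The adjunction on arrows therefore restricts to natural bijections

$$
\mathsf{Map}(\operatorname{coker}j,\,p)\;\cong\;\{\text{algebra maps }u\colon A\to B\text{ with }puj=0\}\;\cong\;\mathsf{Smith}(j,\,\ker p).\qquad\blacksquare
$$

**Lemma 2.** *The kernel sends injective (trivial) fibrations to projective (trivial) fibrations. Hence both adjunctions in Lemma 1 are Quillen adjunctions.*

*Proof.* Let $(B\to C)\to(B'\to C')$ be an injective (trivial) fibration, and let $K$ and $K'$ be the two kernels. The map $K\to K'$ is the pullback of the corner map along $K'\to B'\times_{C'}C$. The map $B\to B'$ is the corner map followed by a pullback of $C\to C'$. Both are therefore (trivial) fibrations. $\blacksquare$

**Lemma 3.** *The adjunction on $\operatorname{Arr}\mathcal M$ is a Quillen equivalence.*

*Proof.* The two model structures have the same homotopy category $\mathcal H$, so the left derived functor $L$ of the cokernel is an endofunctor of $\mathcal H$. We show that $L^3$ is an equivalence. Then $L$ has both a left and a right quasi-inverse, and (F1) applies.

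Let $f\colon X\rightarrowtail A$ be a cofibration between cofibrant objects. Choose functorially a cofibration $A\rightarrowtail D$ with $D$ weakly contractible. We claim that, up to natural isomorphism, $L$ takes each of the first three arrows in

$$
X\longrightarrow A\longrightarrow A/X\longrightarrow D/X\longrightarrow D/A
$$

to the next one.

The first and third arrows are cofibrations between cofibrant objects, the third being a pushout of $A\to D$. Each is followed by its cokernel, which proves the claim for them. Factor the second arrow functorially as $A\rightarrowtail Z\xrightarrow{\sim}A/X$. Then $L$ takes it to $Z\to Z/A$, and (F2) gives natural weak equivalences of arrows

$$
(Z\to Z/A)\xleftarrow{\ \sim\ }(Z\to Z\sqcup_AD)\xrightarrow{\ \sim\ }(A/X\to D/X).
$$

This proves the claim.

Thus $L^3f\cong(D/X\to D/A)$, naturally in $f$. This arrow is the quotient of the injective cofibration $f\to\mathrm{id}_D$, whose target is weakly contractible. So $L^3$ is isomorphic to the suspension functor of the injective model structure.

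The source and target functors from that model structure to $\mathcal M$ preserve limits, colimits, cofibrations, fibrations and weak equivalences. They therefore preserve the construction in (F3), and carry the unit and counit of $\Sigma\dashv\Omega$ on $\mathcal H$ to those on $\operatorname{Ho}\mathcal M$. The latter are invertible because $\mathcal M$ is stable. Source and target jointly detect isomorphisms in $\mathcal H$, so $\Sigma\cong L^3$ is an equivalence of $\mathcal H$. $\blacksquare$

**Proof of Theorem 1.** Lemmas 1 and 2 give the Quillen adjunction. Let $j\in\mathsf{Smith}$ be cofibrant and $p\in\mathsf{Map}$ fibrant. As arrows, $j$ is projectively cofibrant by hypothesis, and $p$ is injectively fibrant by definition. Weak equivalences and transposes are those of the underlying arrows. By Lemma 3, a map $\operatorname{coker}j\to p$ is a weak equivalence exactly when its transpose $j\to\ker p$ is. $\blacksquare$

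## 4. Removing the cofibrancy hypothesis

Sections 5 and 6 of [WY] are largely devoted to checking the hypothesis of Theorem 1, using conditions on symmetric group actions and filtrations of pushouts of algebras. We now show how to obtain the equivalence without that check.

### The exact condition

For an arrow $f\colon X\to A$, put $qf=A/X$, and let $Qf\to f$ be the functorial projective cofibrant replacement. Call $f$ *good* if $qQf\to qf$ is a weak equivalence, that is, if its cokernel is its homotopy cofiber. A Smith ideal is good if its underlying arrow is.

By (F1), projectively cofibrant arrows are good, and $qQ$ preserves weak equivalences. The two-out-of-three property then gives:

**(G)** If $f\to g$ is a weak equivalence and $f$ is good, then $g$ is good exactly when $qf\to qg$ is a weak equivalence.

**Theorem 2.** *The following are equivalent.*

* (a) *The adjunction $\mathsf{Smith}\rightleftarrows\mathsf{Map}$ is a Quillen equivalence.*
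* (b) *Every cofibrant Smith ideal is good.*
* (c) *Every cofibrant Smith ideal receives a weak equivalence from a good Smith ideal.*

*Proof.* Let $j\in\mathsf{Smith}$ be cofibrant and $p\in\mathsf{Map}$ fibrant. By Lemma 3, a map $j\to\ker p$ is a weak equivalence exactly when the corresponding composite of maps of arrows

$$
\operatorname{coker}Qj\longrightarrow\operatorname{coker}j\longrightarrow p
$$

is one. If $j$ is good, the first map is a weak equivalence, so (b) implies (a).

Conversely, assume (a). Since $\operatorname{coker}j$ is cofibrant, we can take the second map to be a fibrant replacement. Its transpose is a weak equivalence by (a). Hence so is the composite, and so is the first map. This proves (b).

Clearly (b) implies (c). Assume (c), and let $j_0$ be cofibrant. Alternating (c) with cofibrant replacement gives weak equivalences of Smith ideals

$$
j_3\to j_2\to j_1\to j_0
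$$

with $j_1$ and $j_3$ good and $j_2$ cofibrant. The map $qj_3\to qj_1$ is a weak equivalence by (G). The map $qj_2\to qj_0$ is one by Ken Brown's lemma for $\operatorname{coker}\colon\mathsf{Smith}\to\mathsf{Map}$. That lemma holds for semi-model categories, since its proof uses only trivial cofibrations between cofibrant objects.

So $qj_2\to qj_1$ has a left and a right inverse in $\operatorname{Ho}\mathcal M$, and is a weak equivalence. Then so is $qj_1\to qj_0$, and $j_0$ is good by (G). $\blacksquare$

### The mapping cylinder of a Smith ideal

To verify (c) we use the commutative case of Berger and Moerdijk's segments [BM, §1]. A *commutative segment* is a commutative monoid $J$ in $\mathcal M$, with unit $e$ and product $\mu$, together with a monoid map $\varepsilon\colon J\to\mathbf 1$ and a map $z\colon\mathbf 1\to J$ such that

$$
\varepsilon z=\mathrm{id},\qquad \mu(z\otimes J)=z\varepsilon .
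$$

The model is $[0,1]$ under multiplication, with $e=1$ and $z=0$.

For $f\colon X^0\to X^1$, let $\operatorname{Cyl}f=X^1\sqcup_{X^0}(X^0\otimes J)$, glued along $e$. Let $\Gamma f\colon X^0\to\operatorname{Cyl}f$ be the map induced by $z$. The projection $\operatorname{Cyl}f\to X^1$ induced by $\varepsilon$ gives a map of arrows $\Gamma f\to f$.

**Lemma 4.** *If $j\colon X^0\to X^1$ is a Smith ideal, then so is $\Gamma j$, and $\Gamma j\to j$ is a map of Smith ideals.*

*Proof.* Define four subobjects of $J$ by

$$
W^1_0=J,\qquad W^1_1=e(\mathbf 1),\qquad W^0_0=z(\mathbf 1),\qquad W^0_1=0 .
$$

Then $W^k_1\subseteq W^k_0$ and $W^0_i\subseteq W^1_i$. Since $e$ is neutral and $z$ is absorbing, $\mu$ carries $W^k_i\otimes W^{k'}_{i'}$ into $W^{kk'}_{ii'}$. The arrow $\Gamma j$ is $Y^0\to Y^1$, where $Y^k$ is the pushout of

$$
X^1\otimes W^k_1\longleftarrow X^0\otimes W^k_1\longrightarrow X^0\otimes W^k_0 .
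$$

Define the action on the pieces $X^i\otimes W^k_i$ by acting on the $X$ factors and multiplying the $W$ factors:

$$
\mathcal O(n)\otimes\bigotimes_{r=1}^n\bigl(X^{i_r}\otimes W^{k_r}_{i_r}\bigr)\longrightarrow X^i\otimes W^k_i\longrightarrow Y^k,
\qquad i=\prod_r i_r,\quad k=\prod_r k_r .
$$

We check that these maps glue in the $r$th variable. Restrict that variable to $X^0\otimes W_1^{k_r}$, and put $m=\prod_{s\ne r}i_s$. By naturality of the action on $X$, the two maps to be compared factor through a common map to $X^0\otimes W^k_m$. From there they reach $Y^k$ through $X^m\otimes W^k_m$ and through $X^0\otimes W^k_0$ respectively. These routes are identical if $m=0$, and agree by the definition of $Y^k$ if $m=1$.

Since $\otimes$ preserves pushouts in each variable, we obtain maps $\mathcal O(n)\otimes Y^{k_1}\otimes\dots\otimes Y^{k_n}\to Y^k$. Their naturality and the algebra axioms can be checked on the pieces. There they hold because $X$ is a Smith ideal and $J$ is a commutative monoid.

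Finally, every nonzero piece has $i\le k$, and on it the map $\Gamma j\to j$ is $(X^i\to X^k)\otimes\varepsilon$. This respects the actions, because the action on $X$ is natural and $\varepsilon$ is a monoid map. $\blacksquare$

**Theorem 3.** *Let $\mathcal M$ be one of the following.*

1. *Unbounded chain complexes over any commutative ring, with the projective model structure.*
2. *Modules over $kG$, for a field $k$ and a finite group $G$, with the stable model structure.*
3. *Symmetric or orthogonal spectra of topological spaces, or orthogonal $G$-spectra for a compact Lie group $G$. The model structure may be any stable one whose weak equivalences are the stable equivalences and whose cofibrations have the homotopy extension property.*

*Then $\operatorname{coker}\dashv\ker$ is a Quillen equivalence for every colored operad for which the (semi-)model structures on $\mathsf{Smith}$ and $\mathsf{Map}$ exist.*

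*Proof.* By Lemma 4 and Theorem 2, it suffices to find a commutative segment such that, for every arrow $f\colon X\to A$, the projection $\operatorname{Cyl}f\to A$ is a weak equivalence and $\Gamma f$ is good. In the two additive cases we will use the formulas

$$
\operatorname{Cyl}f=A\oplus(X\otimes\ker\varepsilon),\qquad \Gamma f(x)=\bigl(fx,\;x\otimes(z-e)\bigr).
$$

(1) Let $J$ have basis $e,z$ in degree $0$ and $t$ in degree $1$. Take $e$ as the unit, and put

$$
dt=e-z,\qquad z^2=z,\qquad zt=tz=t^2=0,\qquad \varepsilon(e)=\varepsilon(z)=1 .
$$

The complex $\ker\varepsilon$ is contractible, so the projection is a quasi-isomorphism. The map $\Gamma f$ is injective. Injections are good by the five lemma, because cofibrations are also injective.

(2) Let $J=k\times k^G$, where $k^G$ is the algebra of functions on $G$ with the translation action. Let $z=(1,0)$, and let $\varepsilon$ be the first projection. The module $X\otimes k^G$ is projective, so $\operatorname{Cyl}f\to A$ is a stable equivalence. The map $\Gamma f$ is injective. The cofibrations here are exactly the injections [Ho1, 2.2.12], so $\Gamma f$ is projectively cofibrant and hence good.

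(3) Let $J=\Sigma^\infty[0,1]_+$. Then $\operatorname{Cyl}f$ is the usual mapping cylinder. The projection is a homotopy equivalence, and $\Gamma f$ has the homotopy extension property. In these categories, the gluing lemma (F2) holds for arbitrary objects when the left legs have the homotopy extension property [MMSS, Theorem 8.12], [MM, Theorem III.3.5]. Applying it to $Q\Gamma f\to\Gamma f$, with the other legs mapping to $0$, shows that $\Gamma f$ is good. $\blacksquare$

Case (3) includes the positive and positive flat stable model structures. It therefore gives the Quillen equivalences predicted in [WY, Conjectures 6.2.6 and 6.2.7] whenever the transferred structures exist. We make no claim about the existence and cofibrancy assertions in those conjectures.
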